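# The Eyring–Kramers law for self-interacting diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a small-noise diffusion that interacts with its own occupation measure. Its exit time from a domain was known only up to logarithmic equivalence. We determine the joint law of the exit time and the exit point in total variation, with an exponentially small error. The exit time is asymptotically exponential and independent of the exit point. Its rate obeys an Eyring–Kramers formula with an additional factor due to the memory. We also weaken the known hypotheses on the domain and on the potentials, and we show that our stability condition is sharp apart from a degenerate case.

## 1. Introduction and results

Let
$$dX_t=-\nabla V(X_t)\,dt-\nabla F*\mu_t(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}ds,\qquad X_0=x_0\in\mathbb R^d, \tag{1}$$
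and let $\tau$ be the exit time from a set $G$. In the notation of [1], $\varepsilon=\sigma^2/2$. The basic assumptions are:

* **(H1)** $V,F\in C^2(\mathbb R^d)$ have bounded Hessians, and $\nabla F(0)=0$.
* **(H2)** $G$ is bounded, open and connected, with $\partial G=\partial\overline G$. The solution $X^0$ for $\varepsilon=0$ stays in $G$ and converges to a point $a\in G$.

These imply $\nabla V(a)=0$. Put
$$U=V+F(\cdot-a),\qquad A=\nabla^2V(a),\qquad B=\nabla^2F(0),\qquad Q=A+B=\nabla^2U(a).$$
Let $H$ be the infimum of $\max_\gamma U-U(a)$ over paths $\gamma$ from $a$ to $\partial G$. Let $\mathcal C$ be the component of $\{U<U(a)+H\}$ containing $a$.

### Known results

Aleksian, Del Moral, Kurtzmann and Tugaut [2] proved that $\varepsilon\log\tau\to H$ in probability when $V$ and $F$ are uniformly convex. The best result I know for (1) is Theorem 1.1 of Aleksian, Kurtzmann and Tugaut [1]. It assumes (H1) and (H2); the requirement that $X^0$ stay in $G$ is used in the proof of their Lemma 3.1. It also assumes:

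* **(S1)** $\partial G$ is smooth. The flow of $-\nabla U$ maps $\overline G$ into $G$, and all its orbits in $\overline G$ converge to $a$.
* **(S2)** There are $K_1>K_2>0$ such that, for $x$ near $a$ and $\mu$ near $\delta_a$,
$$(\nabla V(x)+\nabla F*\mu(x))\cdot(x-a)\ge K_1|x-a|^2-K_2|x-a|\,\mathbb W_2(\mu,\delta_a).$$

The conclusion is that $\varepsilon\log\tau\to H$ in probability, and that $X_\tau$ concentrates on the minimisers of $U|_{\partial G}$.

The results for time-inhomogeneous diffusions [3] and for law-dependent drifts with memory [4] are also logarithmic. A linear case of (1) is studied by weak-noise large deviations in [5]. Sharp results are classical for *Markov* diffusions: the exponential law [6], the exit distribution [7], and the prefactor for exit through a saddle [8] or a non-characteristic boundary [9]. I know of no such theorem for (1), even with convex potentials.

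### New results

We replace (S1) and (S2) by:

* **(H3)** $A$ and $Q$ are positive definite.
* **(H4)** $a$ is the only point of $\overline G$ at which $U:\mathbb R^d\to\mathbb R$ has a local minimum, strict or not.

Condition (S1) implies (H4), which also allows rough or characteristic boundaries and saddles inside $G$. Taking $\mu=\delta_x$ and $\mu=\delta_a$ shows that (S2) implies (H3). The converse is false, because (S2) forces $A+2B\succ0$ (see [1]). For example, if $A=I$ and $B=-\beta I$, then (S2) requires $\beta<1/2$, while (H3) requires only $\beta<1$.

Section 2 constructs a self-consistent Gibbs measure
$$\mu_*\propto\exp\big(-(\tilde V+\tilde F*\mu_*)/\varepsilon\big)\,dx, \tag{2}$$
where $\tilde V,\tilde F$ are localised versions of $V,F$. Set
$$U_\varepsilon=V+F*\mu_*,\qquad L=\varepsilon\Delta-\nabla U_\varepsilon\cdot\nabla .$$
Let $\lambda=\lambda_\varepsilon$ be the principal Dirichlet eigenvalue of $-L$ in $G$. Let $\omega=\omega_\varepsilon$ be the law of the exit point of the $L$-diffusion started from its quasi-stationary distribution.

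**Theorem 1 (exit law).** Assume (H1)–(H4). Then $\varepsilon\log\lambda\to-H$, and there is $c>0$ such that, for small $\varepsilon$,
$$d_{TV}\big(\mathrm{Law}(\lambda\tau,X_\tau),\ \mathrm{Exp}(1)\otimes\omega\big)\le e^{-c/\varepsilon}.$$

Say that the *$C^3$ condition* holds if $V$ is $C^3$ near $a$ and $F$ is $C^3$ near $0$. In that case write $\Delta_Q=\operatorname{tr}(Q^{-1}\nabla^2)$ and define
$$b=-A^{-1}\Big(\tfrac12\nabla\Delta_QV(a)+\nabla\Delta_QF(0)\Big),\qquad \Theta(x)=\tfrac12\Delta_QF(x-a)-b\cdot\nabla F(x-a).$$

**Theorem 2 (Eyring–Kramers formulas).** Assume (H1)–(H4).

(a) Assume (S1); a $C^2$ boundary suffices. Let $n$ be the outer normal. Up to a signed measure of total variation $o(\lambda)$,
$$\lambda\,\omega(dz)=\frac{\partial_nU(z)\,e^{-U_\varepsilon(z)/\varepsilon}\,dS(z)}{\int_Ge^{-U_\varepsilon/\varepsilon}dx}.$$
Under the $C^3$ condition, with the same accuracy,
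$$\lambda\,\omega(dz)=\frac{\sqrt{\det Q}}{(2\pi\varepsilon)^{d/2}}\;e^{\Theta(a)-\Theta(z)}\;\partial_nU(z)\,e^{-(U(z)-U(a))/\varepsilon}\,dS(z).$$

(b) Assume the $C^3$ condition and $\overline{\mathcal C}\subset G$. Suppose that the critical points of $U$ on $\partial\mathcal C$ are non-degenerate saddles $z_1,\dots,z_k$ of index one, with negative eigenvalues $-\alpha_j$. Suppose that at each $z_j$ only one of the two descending directions enters $\mathcal C$. Then
$$\lambda\sim e^{-H/\varepsilon}\sum_{j=1}^k\frac{\alpha_j}{2\pi}\sqrt{\frac{\det Q}{|\det\nabla^2U(z_j)|}}\;e^{\Theta(a)-\Theta(z_j)}.$$

Theorems 1 and 2(a) contain the main theorem of [1]. The factor $e^{\Theta(a)-\Theta(z)}$ shows that the Markov diffusion in the potential $U$ has, in general, the wrong prefactor. For example, if $d=1$ and $F(x)=Bx^2/2$, this factor is $\exp\big(-BV'''(a)(z-a)/(2AQ)\big)$.

The next result shows that the condition on $A$ is sharp, apart from the case where $A$ is semidefinite and singular, which we do not treat.

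**Theorem 3 (sharpness).** Assume (H1), $\nabla V(a)=0$ and $Q\succ0$. Suppose that $A$ has a negative eigenvalue. There are $r,\gamma,C>0$ such that, whenever $x_0\in G\subset\mathbb B(a,r)$,
$$\mathbb P(\tau>t)\le C\varepsilon^{-1/2}t^{-\gamma}\qquad(t>0,\ 0<\varepsilon\le1).$$

For $x_0=a$ and a small ball $G$ centred at $a$, the exit time is therefore polynomial in $1/\varepsilon$, although (H2) and (S1) hold.

**Theorem 4 (mean exit time).**

(a) Assume (H1)–(H4). Suppose that, for some $K_1>K_2\ge0$,
$$(\nabla V(x)+\nabla F(x-y))\cdot(x-a)\ge K_1|x-a|^2-K_2|y-a|^2\qquad(x,y\in G). \tag{3}$$
Then $\mathbb E(\lambda\tau)^k\to k!$ for every $k\in\mathbb N$. In particular, $\mathbb E\tau\sim1/\lambda$.

(b) Some global condition is needed. There is an example satisfying (H1), (H2), (S1) and (S2) with $\liminf\varepsilon\log\mathbb E\tau>H$.

**Method.** Self-consistent Gibbs measures for self-interacting diffusions go back to [10]. Synchronous coupling with a Markov process is used for exit problems in [2, 4]. Here we show that $\mu_t$ becomes and stays *exponentially* close to $\mu_*$. This permits a Girsanov comparison on time blocks much longer than the relaxation time, which identifies the exit rate block by block.

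**Conventions.** We take $a=0$ and $V(0)=F(0)=0$, and write $\mathbb B_r$ for the open ball of radius $r$ about $0$. The constants $c,C>0$ do not depend on $\varepsilon$, and estimates are for small $\varepsilon$.

* "With high probability" (w.h.p.) means outside an event of probability at most $e^{-c/\varepsilon}$.
* $\mathcal N$ denotes a term that is $O(e^{-\ell/\varepsilon})$ for every $\ell$, uniformly in the points, times and events involved.
* $\mathcal W$ is the 1-Wasserstein distance, and $\bar f_t=t^{-1}\int_0^tf_s\,ds$.
* $q$ is the least eigenvalue of $Q$, $\|x\|^2=x\cdot Qx$, and $M=Q^{-1}A$.

Both $Q$ and $M$ are self-adjoint for $\|\cdot\|$. The matrix $M$ has the same signature as $A$, and $Q^{-1}B=I-M$.

## 2. The self-consistent measure

Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\mathbb B_1$. Put
$$R_V=\chi(x/2r)\big(V-\tfrac12x\cdot Ax\big),\qquad \tilde V=\tfrac12x\cdot Ax+R_V .$$
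Define $R_F$ and $\tilde F$ in the same way from $F$ and $B$. Then $\tilde V=V$ and $\tilde F=F$ on $\mathbb B_{2r}$. By Taylor's formula,
$$\kappa:=\max\big(\sup|\nabla^2R_V|,\ \sup|\nabla^2R_F|\big)\to0\quad\text{as }r\to0 .$$
We fix $r$, independently of $\varepsilon$, so small that $\overline{\mathbb B}_{2r}\subset G$, $\kappa\le q/4$, $\tilde V$ is uniformly convex, and $\kappa$ meets the requirements of Lemmas 5 and 9.

**Lemma 5.** If $\kappa$ is small enough, (2) has a unique solution $\mu_*$. Its density is at most $C\varepsilon^{-d/2}e^{-c|x|^2/\varepsilon}$. Under the $C^3$ condition,
$$U_\varepsilon=U+\varepsilon\Theta+o(\varepsilon)\quad\text{uniformly on }\overline G. \tag{4}$$

*Proof.* Let $v\in\mathbb R^d$, and let $\varrho$ be a probability measure with finite mean. Let $\Pi\propto e^{-\Psi/\varepsilon}dx$, where
$$\Psi=\tfrac12x\cdot Qx-x\cdot Bv+R_V+R_F*\varrho,$$
and let $u$ be the mean of $\Pi$. Primes refer to a second pair $(v',\varrho')$.

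Since $\nabla^2\Psi\succeq q/2$, synchronous coupling of the two Langevin diffusions gives
$$\mathcal W(\Pi,\Pi')\le\tfrac2q\sup|\nabla\Psi-\nabla\Psi'|\le C\big(\|v-v'\|+\kappa\mathcal W(\varrho,\varrho')\big).$$
The identity $\int\nabla\Psi\,d\Pi=0$ then gives
$$u-u'=(I-M)(v-v')+O(\kappa)\big(\|v-v'\|+\mathcal W(\varrho,\varrho')\big).$$
Choose $h>0$ with $\|I-hM\|<1$, then a small $\theta>0$, and then a small $\kappa$. The map $(v,\varrho)\mapsto(v+h(u-v),\Pi)$ is a contraction for the complete metric $\|v-v'\|+\theta\mathcal W(\varrho,\varrho')$. Its fixed points correspond exactly to the solutions of (2).

Let $x_*$ minimise $\tilde U_\varepsilon:=\tilde V+\tilde F*\mu_*$. The Hessian of $\tilde U_\varepsilon$ lies between $q/2$ and $C$, so the density of $\mu_*$ is at most $C\varepsilon^{-d/2}e^{-c|x-x_*|^2/\varepsilon}$. Hence
$$|\nabla\tilde V(x_*)|=|\nabla\tilde F*\mu_*(x_*)|\le C\sqrt\varepsilon .$$
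Uniform convexity of $\tilde V$ gives $|x_*|\le C\sqrt\varepsilon$, and the density bound follows.

Now assume the $C^3$ condition, and let $\zeta,\zeta'$ be independent with law $\mu_*$. Integration by parts gives
$$\mathbb E\nabla\tilde V(\zeta)+\mathbb E\nabla\tilde F(\zeta-\zeta')=0,\qquad \mathbb E\big[\zeta\,\nabla\tilde U_\varepsilon(\zeta)^T\big]=\varepsilon I .$$
Both $\nabla R_V$ and $\nabla R_F$ are $O(|x|^2)$. So the first identity gives $\mathbb E\zeta=O(\varepsilon)$, and the second then gives $\mathbb E\zeta\zeta^T=\varepsilon Q^{-1}+O(\varepsilon^{3/2})$. Expanding the first identity to second order,
$$A\,\mathbb E\zeta+\tfrac\varepsilon2\nabla\Delta_QV(0)+\varepsilon\nabla\Delta_QF(0)=o(\varepsilon).$$
Thus $\mathbb E\zeta=\varepsilon b+o(\varepsilon)$. A second-order expansion of $\mathbb EF(x-\zeta)$ proves (4). ∎

Without the $C^3$ condition, we still have $U_\varepsilon-U=O(\sqrt\varepsilon)$ in $C^1$ on bounded sets. Also $\nabla\tilde U_\varepsilon-\nabla U=O(\sqrt\varepsilon)$ on $\mathbb B_r$, and $\nabla^2U_\varepsilon$ is bounded uniformly in $\varepsilon$.

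## 3. The frozen Markov diffusion

Let $\xi$ be the $L$-diffusion, with laws $\mathbf P_x$. Under $\mathbf P_x$, $\tau$ denotes its exit time from $G$. Put
$$dm=e^{-U_\varepsilon/\varepsilon}dx,\qquad \mathcal E(u)=\varepsilon\int|\nabla u|^2dm .$$
Functions in $H_0^1(G)$ are extended by zero.

For open $D\subset G$, the semigroup $P^D_t$ of $\xi$ killed outside $D$ is the self-adjoint semigroup of the form $(\mathcal E,H^1_0(D))$ on $L^2(m)$. Its spectrum is discrete. Let $\phi>0$ be the principal eigenfunction for $G$, and put $\nu=\phi\,m/\int\phi\,dm$. Then $\nu P_t^G=e^{-\lambda t}\nu$. By the Markov property, the law of $(\tau,\xi_\tau)$ under $\mathbf P_\nu$ is therefore
$$\Lambda:=\mathrm{Exp}(\lambda)\otimes\omega .$$
This use of the quasi-stationary distribution follows [11].

Girsanov's formula and the Cauchy–Schwarz inequality, comparing $\xi$ with $\sqrt{2\varepsilon}\,W$, give
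$$\sup_{x\in D}|P_1^Df(x)|\le e^{C/\varepsilon}\|f\|_{L^2(m)}. \tag{5}$$

**Lemma 6.** For $0<\rho\le r$ there is $c_\rho>0$ such that
$$\mathbf P_x\big(|\xi_t|\ge\rho\text{ for some }t\le e^{c_\rho/\varepsilon}\big)\le e^{-c_\rho/\varepsilon}\qquad(|x|\le\rho/2).$$
The same holds for the diffusion with potential $\tilde U_\varepsilon$.

*Proof.* Let $g=e^{q|x|^2/8\varepsilon}$. On $\mathbb B_\rho$ we have $x\cdot\nabla U_\varepsilon\ge q|x|^2/2-C\sqrt\varepsilon$, so
$$Lg\le\varepsilon^{-1}\big(C\sqrt\varepsilon-q^2|x|^2/16\big)g\le C\varepsilon^{-1}e^{q\rho^2/32\varepsilon}.$$
By Dynkin's formula, the probability of leaving $\mathbb B_\rho$ by time $t$ is at most $C\varepsilon^{-1}(1+t)e^{-3q\rho^2/32\varepsilon}$. The proof for $\tilde U_\varepsilon$ is identical. ∎

The next lemma is a path argument in the spirit of [12]. Let $\langle u\rangle_\rho$ be the Lebesgue average of $u$ over $\mathbb B_\rho$.

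**Lemma 7.** For each $\eta>0$ and each sufficiently small fixed $\rho>0$,
$$\int u^2dm\le e^{\eta/\varepsilon}\big(\mathcal E(u)+\langle u\rangle_\rho^2\big),\qquad u\in H_0^1(G). \tag{6}$$
Moreover, $\varepsilon\log\lambda\to-H$.

*Proof.* A bounded component of a set $\{U<h\}$ contains a local minimum of $U$. So (H4) implies:

$(\ast)$ *Every component of $\{U<h\}$ contains either $0$ or a ball disjoint from $\overline G$.*

Let $x\in\overline G$. By $(\ast)$, there is a connected finite union of open balls $O_x\subset\{U<U(x)+\eta\}$ which contains $x$, and also contains either $0$ or a ball disjoint from $\overline G$. For small $\rho$, Poincaré's inequality gives
$$\int_{O_x}u^2dx\le C\int_{O_x}|\nabla u|^2dx+C\,\mathbf 1_{\{0\in O_x\}}\langle u\rangle_\rho^2 .$$
If $0\in O_x$, then $U(x)>-\eta$. So in both cases, with $N_x=O_x\cap\{U>U(x)-\eta\}$,
$$\int_{N_x}u^2dm\le e^{3\eta/\varepsilon}\big(\mathcal E(u)+\langle u\rangle_\rho^2\big).$$
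Finitely many sets $N_x$ cover $\overline G$. Since $\eta$ is arbitrary, (6) follows.

Because $\partial G=\partial\overline G$, a chain of balls in $\{U<H+\eta\}$ joins $0$ to a ball disjoint from $\overline G$. Poincaré's inequality on this chain gives $\langle u\rangle_\rho^2\le e^{(H+2\eta)/\varepsilon}\mathcal E(u)$. Together with (6), this gives $\liminf\varepsilon\log\lambda\ge-H$.

For the upper bound, note that $\mathcal C\subset G$. Use the test function $\mathbf 1_{\mathcal C}\min\big(\eta,(H-\eta-U)_+\big)$ and let $\eta\to0$. ∎

**Lemma 8.** Fix $0<\eta\le c_r$ and put $T=e^{\eta/\varepsilon}$. Uniformly in $x\in G$ and in Borel functions $|f|\le1$,
$$\mathbf E_x[f(\xi_T);\tau>T]=\mathbf P_x(\tau>T)\,\nu(f)+\mathcal N, \tag{7}$$
$$\mathbf P_x(|\xi_T|\ge r,\ \tau>T)\le2e^{-c_r/\varepsilon}. \tag{8}$$

*Proof.* Apply (6) with $\eta/2$ and some $\rho\le r/2$. By the min–max principle, the second eigenvalue for $G$ and the first eigenvalue for $G\setminus\overline{\mathbb B}_\rho$ are both at least $T^{-1/2}$.

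The function $f-\nu(f)$ is orthogonal to $\phi$ in $L^2(G,m)$. Hence (5) gives
$$|P_T^G(f-\nu(f))|\le e^{C/\varepsilon}e^{-(T-1)/\sqrt T}=\mathcal N,$$
which is (7). In the same way, $\xi$ reaches $\overline{\mathbb B}_\rho\cup G^c$ by time $T$, except with probability $\mathcal N$. The strong Markov property and Lemma 6 give (8). ∎

## 4. A differential inequality

The following deterministic lemma replaces (S2). It separates the fast motion of a path from the slow motion of its time average.

For a locally Lipschitz path $z$ in $\mathbb R^d$, put $w=\overline{|z|}$ and $y=z-(I-M)\bar z$. Then
$$t\,\dot{\bar z}=y-M\bar z,\qquad t\,\dot w=|z|-w,\qquad Qy=Qz-B\bar z. \tag{9}$$

**Lemma 9.** Assume only that $Q\succ0$, and let $\alpha\in(0,1]$. There are $\theta\in(0,\sqrt q)$ and $K,t_*,\kappa_*,C>0$, depending only on $A,B,\alpha$, with the following property. Put $R=\theta w+K\|y\|/t$. Suppose that $\kappa\le\kappa_*$, $f\ge0$, and
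$$|\dot z+Qz-B\bar z|\le2\kappa(|z|+w)+f \tag{10}$$
on a subinterval of $[t_*,\infty)$. Then, almost everywhere on that interval,
$$t\dot R\le\tfrac\alpha2\|\bar z\|-2\|y\|-\tfrac12R+Cf. \tag{11}$$

*Proof.* By (9) and (10), there is $C_0=C_0(A,B)$ such that
$$t\dot w\le C_0(\|y\|+\|\bar z\|)-w,$$
$$\tfrac d{dt}\|y\|\le-q\|y\|+C_0(\kappa+1/t)(\|y\|+\|\bar z\|+w)+C_0f .$$
Take $K=4/q$ and $\theta<\sqrt q$ with $C_0\theta\le\alpha/4$. Then take $t_*\ge K$ and $\kappa_*$ such that $C_0K(\kappa_*+1/t_*)\le\min(\alpha/4,\theta/2)$. We obtain
$$t\dot R\le\theta t\dot w+K\tfrac d{dt}\|y\|\le\tfrac\alpha2\|\bar z\|-3\|y\|-\tfrac\theta2w+Cf .$$
Since $K/t\le1$, this implies (11). ∎

## 5. Proof of Theorem 1

### Step 0. Coupling with a stationary process

Let $Y$ solve $dY=-\nabla\tilde U_\varepsilon(Y)dt+\sqrt{2\varepsilon}\,dW$, with $Y_0\sim\mu_*$ independent of $W$. Let $\mu^Y_t$ be its occupation measure. Put
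$$D_t=\mathcal W(\mu_t,\mu_*),\qquad D_t^Y=\mathcal W(\mu^Y_t,\mu_*).$$

The process $Y$ is stationary and reversible. By uniform convexity, its spectral gap is at least $q/2$. Hence $\operatorname{Var}\mu_t^Y(E)\le C/t$ for every Borel set $E$.

For $h\le1$, cut $[-1/h,1/h]^d$ into $O(h^{-2d})$ cubes of side at most $h$. Approximate 1-Lipschitz functions vanishing at $0$ by constants on these cubes, and use the second moment of $\mu_*$ outside them. This gives $\mathbb ED_t^Y\le Ch+Ch^{-2d-1}t^{-1/2}$. Therefore
$$\mathbb ED^Y_t\le Ct^{-1/(4d+4)}\qquad(t\ge1). \tag{12}$$

Put $z=X-Y$ and $I_t=\mathbf 1_{\{|X_t|\ge r\}}$. Before time $\tau$, replacing $V,F$ by $\tilde V,\tilde F$ changes the drift of $X$ by at most $C(I+\bar I)$. Replacing $\mu_*$ by $\mu_t^Y$ changes the drift of $Y$ by at most $CD^Y_t$. Subtracting the two equations, we see that (10) holds on $(0,\tau)$ with
$$f=C(I+\bar I+D^Y).$$

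Let $\alpha$ be the minimum of $1$ and the least eigenvalue of $M$. It is positive by (H3). By (9), $t\frac d{dt}\|\bar z\|\le-\alpha\|\bar z\|+\|y\|$. Adding (11), we find that $\Phi=\|\bar z\|+R$ satisfies $t\dot\Phi\le-\frac\alpha2\Phi+Cf$. Thus
$$\Phi_t\le(s/t)^{\alpha/2}\Phi_s+C\int_s^t(u/t)^{\alpha/2}f_u\frac{du}u\qquad(t_*\le s\le t\le\tau). \tag{13}$$
We also have $cw\le\Phi\le C(|z|+w)$ for $t\ge t_*$, and $D\le w+D^Y$.

### Step 1. Initial confinement

We claim that there are a constant $t_0$ and a time $t_1=e^{c_1/\varepsilon}$, with $0<c_1<H/2$, such that w.h.p.
$$\tau>3t_1,\qquad\text{and}\qquad I=0,\ \ \Phi\le C\ \text{ on }[t_0,3t_1]. \tag{14}$$

Let $\rho<r$ be small. In this step, the constants $C$ do not depend on $\rho$. Choose $t_0\ge t_*$ with $|X^0_{t_0}|+\overline{|X^0|}_{t_0}\le\rho/2$. Gronwall's lemma gives
$$\sup_{[0,t_0]}|X-X^0|\le e^{Ct_0}\sqrt{2\varepsilon}\sup_{[0,t_0]}|W|.$$
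So w.h.p. $\tau>t_0$ and $|X_{t_0}|+\overline{|X|}_{t_0}\le\rho$. If $c_1<c_\rho$, Lemmas 5 and 6 show that w.h.p. $|Y|\le\rho$ on $[0,3t_1]$.

On these events, $\Phi_{t_0}\le C\rho$, $\bar I_{t_0}\le\rho/r$, and $D^Y\le2\rho$ up to time $3t_1$. Consider the times in $[t_0,3t_1]$ before $|X|$ reaches $r$. At these times $f\le C\rho$, so (13) gives $\Phi\le C\rho$ and $w\le C\rho$. Then (10) gives $\frac d{dt}|z|\le-\frac q2|z|+C\rho$, and hence $|X|\le C\rho$. Choosing $\rho$ with $C\rho<r$ proves (14).

### Step 2. Comparison on blocks

Let $T=e^{\eta/\varepsilon}$, where $0<\eta<\min(c_1,c_r)$ will be fixed in Step 3. Let $t_2=e^{(H+1)/\varepsilon}$. The drift of $X$ is $-\nabla U_\varepsilon(X_t)+\beta_t$, where
$$\beta_t=-\nabla F*(\mu_t-\mu_*)(X_t),\qquad|\beta_t|\le CD_t .$$
Put $\vartheta=\inf\{t\ge t_1:|\beta_t|\ge T^{-2}\}$. Let $X'$ equal $X$ up to time $\vartheta$ and have drift $-\nabla U_\varepsilon(X')$ afterwards. Let $\tau'$ be its exit time from $G$.

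For deterministic $t\ge t_1$ and Borel sets $E\subset C([0,2T];\mathbb R^d)$, we claim that
$$\mathbb P(X'_{t+\cdot}\in E\mid\mathcal F_t)=(1+O(1/T))\,\mathbf P_{X'_t}(E)+\mathcal N. \tag{15}$$
To see this, put
$$N=-(2\varepsilon)^{-1/2}\int_t^{t+2T}\mathbf 1_{\{s<\vartheta\}}\beta_s\cdot dW_s,\qquad Z=e^{N-\langle N\rangle/2}.$$
Girsanov's theorem gives $\mathbf P_{X'_t}(E)=\mathbb E[Z\,\mathbf 1_E(X'_{t+\cdot})\mid\mathcal F_t]$. Since $\langle N\rangle\le T^{-3}/\varepsilon$, we have
$$\mathbb E[Z^2\mid\mathcal F_t]\le2,\qquad\mathbb P(|Z-1|>1/T\mid\mathcal F_t)\le2e^{-c\varepsilon T}=\mathcal N .$$
This proves (15).

### Step 3. With high probability, $\vartheta>\tau\wedge t_2$

The constants $c_2,c_3,c_4>0$ below do not depend on $\eta$. Define
$$J=\int_{2t_1}^{t_2}\mathbf 1_{\{|X'_t|\ge r,\ \tau'>t\}}\frac{dt}t+\int_{\sqrt{t_1}}^\infty D_t^Y\frac{dt}t .$$
By (15) at time $t-T$ and by (8), the indicator has expectation at most $3e^{-c_r/\varepsilon}$. With (12), this gives $\mathbb EJ\le e^{-2c_2/\varepsilon}$. So w.h.p. (14) holds and $J\le e^{-c_2/\varepsilon}$. We work on this event.

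Let $t_1/2\le t\le\vartheta\wedge\tau\wedge t_2$. By (14) and Fubini's theorem,
$$\int_{\sqrt{t_1}}^tI_s\frac{ds}s\le J,\qquad\int_{\sqrt{t_1}}^t\bar I_s\frac{ds}s\le\int_0^t\frac{I_u\,du}{u\vee\sqrt{t_1}}\le\frac{t_0}{\sqrt{t_1}}+J .$$
So (13) with $s=\sqrt{t_1}$ gives $w_t\le e^{-c_3/\varepsilon}$.

For $s\le t\le\tau$ we have $D_t\le C$ and $|D_t-D_s|\le\operatorname{diam}(G)(t-s)/t$. Thus $D_s\ge D_t/2$ on an interval $[t(1-cD_t),t]\subset[t/2,t]$. Consequently, for $t_1\le t\le\vartheta\wedge\tau\wedge t_2$,
$$D_t^2\le C\int_{t/2}^tD_s\frac{ds}s\le C\big(e^{-c_3/\varepsilon}+J\big),\qquad\text{so}\qquad|\beta_t|\le e^{-c_4/\varepsilon}.$$
Now fix $\eta<c_4/2$. If $\vartheta\le\tau\wedge t_2$, continuity gives $|\beta_\vartheta|\ge e^{-2\eta/\varepsilon}$, a contradiction.

Hence w.h.p. $X=X'$ on $[0,\tau\wedge t_2]$. In particular, w.h.p. $\tau'>3t_1$.

### Step 4. The exit law of $X'$

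Put $s_k=t_1+(k+1)T$, $p_k=\mathbb P(\tau'>s_k)$ and $\ell=1-e^{-\lambda T}$. Let $E\subset(0,T]\times\partial G$ be Borel. By (7) and the Markov property,
$$\mathbf P_x\big((\tau-T,\xi_\tau)\in E\big)=\mathbf P_x(\tau>T)\,\Lambda(E)+\mathcal N .$$
On $\{\tau'>s_k-T\}$, apply (15) at time $s_k-T$ to both probabilities in this identity. Taking expectations gives
$$\mathbb P\big((\tau'-s_k,X'_{\tau'})\in E\big)=(1+O(1/T))\,p_k\,\Lambda(E)+\mathcal N. \tag{16}$$
In particular, $p_k-p_{k+1}=(1+O(1/T))\,\ell p_k+\mathcal N$.

All sums below run over $0\le k<k_*:=\lceil t_2/T\rceil$. Note that $k_*\mathcal N=\mathcal N$. Telescoping gives $\ell\sum p_k\le3$. The numbers $d_k=|p_k-(1-\ell)^k|$ satisfy
$$d_{k+1}\le(1-\ell)d_k+C\ell p_k/T+\mathcal N,$$
and summing gives $\ell\sum d_k\le d_0+C/T$.

Now sum (16) over the blocks. On Borel subsets of $(0,k_*T]\times\partial G$, the law of $(\tau'-s_0,X'_{\tau'})$ differs from $\Lambda$ by at most
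$$\sum\big(\ell d_k+C\ell p_k/T+\mathcal N\big)\le d_0+C/T .$$
By Lemma 7, $\Lambda$ gives mass $\mathcal N$ to times larger than $t_2$. Shifting time by $s_0$ changes $\Lambda$ by at most $\lambda s_0$ in total variation. Hence
$$d_{TV}\big(\mathrm{Law}(\tau',X'_{\tau'}),\Lambda\big)\le C(d_0+1/T+\lambda s_0).$$
Here $d_0=\mathbb P(\tau'\le s_0)$ is exponentially small by Step 3. So is $\lambda s_0$, because $c_1<H/2$.

In particular, w.h.p. $\tau'<t_2$. By Step 3, w.h.p. $(\tau,X_\tau)=(\tau',X'_{\tau'})$. Together with Lemma 7, this proves Theorem 1. ∎

## 6. Proof of Theorem 2

The potential $U_\varepsilon$ depends on $\varepsilon$ and is only $C^2$, so we give the arguments in full.

Keep $T$ as above, so that $\lambda T\to0$, and put $\epsilon(x)=\mathbf P_x(\tau\le T)$. Normalise $\phi$ by $\nu(\phi)=1$. It is bounded by (5), and (7) gives $e^{-\lambda T}\phi=1-\epsilon+\mathcal N\sup\phi$. Hence
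$$\phi(x)=1-\epsilon(x)+o(1)\quad\text{uniformly on }G. \tag{17}$$
By Lemma 6, $\epsilon(x)\to0$ uniformly on $\mathbb B_{r/2}$.

### Part (a)

We use Green's formula with a boundary-layer function, an idea that goes back to [7].

By (S1), $\partial_nU\ge0$ on $\partial G$, $H=\min_{\partial G}U$, and $0$ is the only minimiser of $U$ on $\overline G$. On $\Gamma=\partial G\cap\{U=H\}$, the gradient of $U$ is normal and non-zero, so $\partial_nU>0$ there.

Let $s(x)=\operatorname{dist}(x,\partial G)$. Choose $\rho$ such that, in $\overline G$ and within distance $3\rho$ of $\Gamma$, the function $s$ is $C^2$ and $Ls\ge c_0>0$. Let $\Gamma'$ be the closed $\rho$-neighbourhood of $\Gamma$ in $\partial G$. Put $j=\partial_nU\,e^{-U_\varepsilon/\varepsilon}dS$, and let $|j|$ be its mass. Then $\int_{\partial G\setminus\Gamma'}e^{-U_\varepsilon/\varepsilon}dS=o(|j|)$.

**Early exit.** By (S1), finite-time closeness to the flow, and Lemma 6, $\epsilon(x)\to0$ uniformly on compact subsets of $G$.

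Now start within distance $2\rho$ of $\Gamma$. For a small fixed $t'$, with probability $1-o(1)$ the process stays within $3\rho$ of $\Gamma$ up to time $t'$. On that event, for $t\le t'\wedge\tau$,
$$s(\xi_t)\ge s(x)+c_0t+\sqrt{2\varepsilon}\,W'_t,$$
where $W'$ is a real Brownian motion. With probability $1-e^{-c_0s(x)/2\varepsilon}$, the right side exceeds $c_0t/2$ for all $t$. In that case $\tau>t'$, and $\xi_{t'}$ lies in a fixed compact subset of $G$. Therefore
$$\epsilon(x)\le e^{-c_0s(x)/2\varepsilon}+o(1)\quad\text{uniformly within }2\rho\text{ of }\Gamma. \tag{18}$$

**The test function.** Extend $\partial_nU|_{\Gamma'}$ to a continuous positive function. By mollification, choose smooth functions $p=p_\varepsilon$ converging to it uniformly on $\overline G$, so slowly that $\varepsilon\|p\|_{C^2}\to0$.

Fix $K\ge1$. Let $\chi_K$ be smooth and non-increasing, equal to $1$ on $[0,K]$ and to $0$ on $[K+1,\infty)$. Define
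$$g(u)=\int_0^ue^{-v}\chi_K(v)\,dv,\qquad\psi=g(ps/\varepsilon).$$
Then $\psi\in C^2(\overline G)$. On $\partial G$ we have $\psi=0$ and $\varepsilon\partial_n\psi=-p$. Also $\psi=g(\infty)=1+O(e^{-K})$ outside the layer
$$x=z-\varepsilon u\,n(z)/p(z),\qquad z\in\partial G,\quad0\le u\le K+2 .$$
Uniformly in this layer,
$$\varepsilon L\psi=p(z)^2g''(u)+p(z)\,\partial_nU(z)\,g'(u)+o(1),$$
$$dm=(1+o(1))\,\frac{\varepsilon}{p(z)}\,e^{u\,\partial_nU(z)/p(z)}\,e^{-U_\varepsilon(z)/\varepsilon}\,du\,dS(z).$$
We have $g''+g'=e^{-u}\chi_K'$, and $p\to\partial_nU$ on $\Gamma'$. So, up to a measure of total variation $o(|j|)$,
$$-L\psi\,dm=|\chi_K'(u)|\,du\;\mathbf 1_{\Gamma'}(z)\,j(dz). \tag{19}$$
By (18), $\epsilon(x)\le e^{-cK}+o(1)$ on the support of the right side, with $c$ independent of $K$.

**Green's formula.** For $h\in W^{2,2}(G)$,
$$\int_G(\psi Lh-hL\psi)\,dm=\int_{\partial G}h\,p\,e^{-U_\varepsilon/\varepsilon}dS. \tag{20}$$
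Let $f$ be smooth with $|f|\le1$, and put $h(x)=\mathbf E_xf(\xi_\tau)$. Then $Lh=0$ in $G$ and $h=f$ on $\partial G$. Both $h$ and $\phi$ belong to $W^{2,2}(G)$, by elliptic regularity in $C^2$ domains [13, Theorem 8.12].

Since $\nu(h)=\omega(f)$, (7) gives $|h(x)-\omega(f)|\le2\epsilon(x)+o(1)$. So (19) and (20) yield
$$\big|\omega(f)-j(f)/|j|\big|\le2e^{-cK}+o(1),$$
uniformly in $f$.

Next take $h=\phi$ in (20). By (17) and (19),
$$\lambda\int\psi\phi\,dm=\big(1+O(e^{-cK})+o(1)\big)|j| .$$
The measure $m|_G$ concentrates at $0$, so $\int\psi\phi\,dm=(g(\infty)+o(1))\,m(G)$.

Let $\varepsilon\to0$ and then $K\to\infty$. We obtain $d_{TV}(\omega,j/|j|)\to0$ and $\lambda\sim|j|/m(G)$, which is the first formula. The second follows from (4) and Laplace's method. ∎

### Part (b)

We adapt the variational argument of [8]. Put
$$\mathcal Z=\frac{(2\pi\varepsilon)^{d/2}}{\sqrt{\det Q}}e^{-\Theta(0)},\qquad\mathcal K_j=\frac{\alpha_j}{2\pi}\frac{(2\pi\varepsilon)^{d/2}}{\sqrt{|\det\nabla^2U(z_j)|}}\,e^{-H/\varepsilon-\Theta(z_j)} .$$
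We must prove that $\lambda\sim\sum_j\mathcal K_j/\mathcal Z$.

Use orthonormal coordinates $(x_1,x')$ centred at $z_j$, in which
$$U=H-\tfrac12\alpha_jx_1^2+\tfrac12x'\cdot\Sigma_jx'+o(|x|^2),\qquad\Sigma_j\succ0 .$$
For small $\rho$, the balls $\mathbb B(z_j,3\rho)$ are disjoint and contained in $G$. In each of them, $U+\alpha_jx_1^2\ge H+c|x|^2$. Within this ball, $\{U\le H\}\setminus\{z_j\}$ has two pieces, distinguished by the sign of $x_1$. We orient $x_1$ so that the piece with $x_1<0$ lies in $\overline{\mathcal C}$. By hypothesis, the other piece is disjoint from $\overline{\mathcal C}$.

**Upper bound.** Remove the balls $\mathbb B(z_j,\rho)$ from $\{U\le H\}\cap\overline G$. Split what remains into the part $E_1$ inside $\overline{\mathcal C}$ and the part $E_0$ outside it. Near a regular point of $\partial\mathcal C$, the sets $\{U\le H\}$ and $\overline{\mathcal C}$ coincide. So $E_0$ and $E_1$ are disjoint compact sets.

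Choose $v\in C_c^\infty(G)$ equal to $1$ near $E_1$ and to $0$ near $E_0$. Choose $\zeta_j\in C_c^\infty(\mathbb B(z_j,2\rho))$ equal to $1$ on $\mathbb B(z_j,\rho)$. Put
$$g_j=\sqrt{\frac{\alpha_j}{2\pi\varepsilon}}\int_{x_1}^\infty e^{-\alpha_js^2/2\varepsilon}ds,\qquad u=v+\sum_j\zeta_j(g_j-v).$$
Then $\nabla u=\sum\zeta_j\nabla g_j+\mathcal R$, where
$$\mathcal R=\Big(1-\sum\zeta_j\Big)\nabla v+\sum(g_j-v)\nabla\zeta_j .$$

The remainder $\mathcal R$ is bounded and vanishes on the balls $\mathbb B(z_j,\rho)$. On a fixed neighbourhood of $E_0\cup E_1$ we have $\nabla v=0$, and $|g_j-v|^2\le e^{-\alpha_jx_1^2/\varepsilon}$ wherever $\nabla\zeta_j\ne0$. On the rest of $G$ we have $U\ge H+c$. Hence $\int|\mathcal R|^2dm\le e^{-(H+c)/\varepsilon}$.

By (4) and Laplace's method, $\varepsilon\int\zeta_j^2|\nabla g_j|^2dm\sim\mathcal K_j$ and $\int u^2dm\ge(1+o(1))\mathcal Z$. Thus $\lambda\le(1+o(1))\sum\mathcal K_j/\mathcal Z$.

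**Lower bound.** By (8) and quasi-stationarity, $\nu(\mathbb B_r)\to1$. Together with $\nu(\phi)=1$ and (17), this gives $\int\phi^2dm=\int\phi\,dm\sim\mathcal Z$. Hence $\mathcal E(\phi)\sim\lambda\mathcal Z$. It follows that $\int|\nabla\phi|^2dx$ is exponentially small on every compact subset of $\{U<H\}$.

Near $z_j$, consider the cylinders $Z^\pm=\{\rho\le\pm x_1\le2\rho,\ |x'|\le\rho'\}$, with $\rho'$ small. The cylinder $Z^-$ lies in $\mathcal C$. The cylinder $Z^+$ lies in another component of $\{U<H\}$, which by $(\ast)$ contains a ball where $\phi=0$. Poincaré's inequality along chains of balls gives
$$\|\phi-\langle\phi\rangle_{\rho'}\|_{L^2(Z^-,dx)}+\|\phi\|_{L^2(Z^+,dx)}\le e^{-c/\varepsilon}. \tag{21}$$
By (17), $\langle\phi\rangle_{\rho'}\to1$.

For $s\in[\rho,2\rho]$, the Cauchy–Schwarz inequality gives
$$\int_{-2\rho}^{2\rho}|\partial_1\phi|^2e^{-U_\varepsilon/\varepsilon}dx_1\ge\frac{(\phi(-s,x')-\phi(s,x'))^2}{\int_{-2\rho}^{2\rho}e^{U_\varepsilon/\varepsilon}dx_1}.$$
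Fix $K$. Uniformly for $|x'|\le K\sqrt\varepsilon$, the denominator is asymptotic to
$$\sqrt{2\pi\varepsilon/\alpha_j}\;\exp\big(H/\varepsilon+x'\cdot\Sigma_jx'/2\varepsilon+\Theta(z_j)\big).$$
Average over $s$ and integrate over $|x'|\le K\sqrt\varepsilon$. The normalised Gaussian weight in $x'$ has density $O(\varepsilon^{-(d-1)/2})$. So by (21), the numerator may be replaced by $1+o(1)$.

Multiply by $\varepsilon$, sum over $j$, and let $K\to\infty$ after $\varepsilon\to0$. This gives $\mathcal E(\phi)\ge(1-o(1))\sum\mathcal K_j$, as required. ∎

## 7. Proof of Theorem 3

Equation (1) can be solved pathwise. We show that two solutions with slightly different driving paths separate at a polynomial rate.

**An expanding functional.** Let $P$ be the spectral projection of $M$ onto its negative eigenvalues. Choose $\alpha\in(0,1]$ so that these eigenvalues are all at most $-\alpha$. With $R$ from Lemma 9, put
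$$u=\|P\bar z\|,\qquad v=\|(I-P)\bar z\|,\qquad\Psi=u-v-R .$$
By (9), $t\dot u\ge\alpha u-\|y\|$ and $t\dot v\le\|y\|$. If (10) holds with $f=0$, then (11) gives
$$t\dot\Psi\ge\tfrac\alpha2(u-v)+\tfrac12R\ge\tfrac\alpha2\Psi\qquad(t\ge t_*). \tag{22}$$

**A direction in which to shift the noise.** Take $e$ with $|e|=1$ and $Me=-\alpha'e$, where $\alpha'>0$. Choose a smooth function $k\ge0$ on $[0,t_*]$ with $k(0)=0$, $\bar k_{t_*}=1$ and $k(t_*)=1+\alpha'$. For the path $\zeta=ke$, we have $y=0$ and $\Psi=\|e\|-\theta>0$ at time $t_*$.

Define $h$ by $h_0=0$, by $\dot h=\dot\zeta+Q\zeta-B\bar\zeta$ on $[0,t_*]$, and by $\dot h=0$ afterwards. Then $h\ne0$, since otherwise Gronwall's lemma would give $\zeta=0$.

**Separation.** Let $X^s$ solve (1) with driving path $W+sh$. Suppose that $X^s$ and $X^{s'}$, with $s\ne s'$, both stay in $\mathbb B_r$ up to a time $t\ge t_*$. Then $z=(X^s-X^{s'})/(\sqrt{2\varepsilon}(s-s'))$ satisfies
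$$|\dot z+Qz-B\bar z-\dot h|\le2\kappa(|z|+w)\quad\text{on }[0,t],$$
where $\kappa\to0$ as $r\to0$.

By Gronwall's lemma, $\sup_{[0,t_*]}|z-\zeta|\le C\kappa$. So $\Psi_{t_*}\ge c$ if $r$ is small, and (22) gives $\Psi_t\ge ct^{\alpha/2}$. On the other hand, $\Psi_t\le C/(\sqrt\varepsilon\,|s-s'|)$. Hence the set of $s$ for which $X^s$ stays in $\mathbb B_r$ up to time $t$ has diameter at most $C\varepsilon^{-1/2}t^{-\alpha/2}$.

Finally, write $W=W^\perp+Nh$, where $N$ is Gaussian with variance $1/\int|\dot h|^2$ and is independent of $W^\perp$. Conditioning on $W^\perp$ proves the theorem for $t\ge t_*$, with $\gamma=\alpha/2$. For $t<t_*$, enlarge $C$. ∎

## 8. Proof of Theorem 4

We use the entropy inequality
$$\mathbb P(E)\ge\exp\Big(-\frac{\mathrm{Ent}(\mathbb P'|\mathbb P)+\log2}{\mathbb P'(E)}\Big). \tag{23}$$
Adding a bounded adapted drift $g$ to (1) costs relative entropy $\frac1{4\varepsilon}\mathbb E'\int|g|^2dt$.

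### Part (a)

Fix $\eta>0$, and put $v_t=\int|y|^2\mu_t(dy)$.

**Exit paths.** Taking $y=0$ in (3) shows that $x\cdot\nabla U\ge K_1|x|^2/2$ near $\overline G$. In particular, $\partial\mathcal C$ contains no critical point. It follows that $\partial\mathcal C$ meets $\partial G$. Otherwise we would have $U>H$ on the boundary of a small neighbourhood of $\overline{\mathcal C}$ in $G$, contrary to the definition of $H$.

From $x\in G$, follow the flow of $-\nabla U$. In bounded time, it either reaches a fixed distance from $\overline G$ or enters a prescribed small ball about $0$. In the second case, append a short segment, then a reversed flow line in $\mathcal C$ ending near $\partial G$, and then a short segment leaving $\overline G$.

This gives paths $\gamma_x$ of duration at most $T_0=T_0(\eta)$. They end at a distance from $\overline G$ that is bounded below, and they satisfy
$$\tfrac14\int|\dot\gamma_x+\nabla U(\gamma_x)|^2dt\le H+\eta .$$

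Let $\rho$ be small, and let $t$ be large in terms of $\rho$ and $T_0$. On $\{\tau>t,\ v_t\le\rho^2\}$ we have $v\le2\rho^2$ from time $t$ up to $(t+T_0)\wedge\tau$. During that time, the drift of $X$ is $-\nabla U(X)+O(\rho)$.

Replace the drift by $\dot\gamma_{X_t}$ until the process leaves $G$ or the $\rho$-tube around $\gamma_{X_t}$. For small $\rho$, this costs entropy at most $(H+2\eta)/\varepsilon$, and the modified process exits with probability $1-o(1)$. By (23),
$$\mathbb P(\tau\le t+T_0\mid\mathcal F_t)\ge e^{-(H+3\eta)/\varepsilon}\quad\text{on }\{\tau>t,\ v_t\le\rho^2\}. \tag{24}$$

**Control of $v$.** By Itô's formula and (3), for $t\le\tau$,
$$0\le|X_t|^2\le|x_0|^2-2K_1tv_t+2K_2t\bar v_t+2d\varepsilon t+N_t,$$
where $N$ is a martingale with $\langle N\rangle_t\le C\varepsilon t$.

Fix $\delta>0$, and let $u$ be large in terms of $\delta$. Outside an event of probability $e^{-\delta u}$, we have $N_t\le\frac12\langle N\rangle_t+\delta u$ for all $t$. Then $v_t\le(K_2/K_1)\bar v_t+C\delta$ for $u\le t\le\tau$. Since $t\dot{\bar v}=v-\bar v$ and $K_2<K_1$, it follows that $v_t\le C\delta$ for $u^2\le t\le\tau$.

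Choose $\delta$ with $C\delta\le\rho^2$. Iterating (24) gives, for all $u$ above a threshold independent of $\varepsilon$,
$$\mathbb P(\tau>2u^2)\le e^{-\delta u}+\big(1-e^{-(H+3\eta)/\varepsilon}\big)^{\lfloor u^2/T_0\rfloor}.$$

**Conclusion.** Integrating, we get $\mathbb E\tau^{2k}\le C_{k,\eta}\,e^{2k(H+3\eta)/\varepsilon}$. Since $\eta$ is arbitrary, $\mathbb E(\lambda\tau)^{2k}\le e^{o(1)/\varepsilon}$.

By Theorem 1, we can couple $\lambda\tau$ with an $\mathrm{Exp}(1)$ variable so that the two differ with probability at most $e^{-c/\varepsilon}$. The Cauchy–Schwarz inequality then gives $\mathbb E(\lambda\tau)^k\to k!$. ∎

### Part (b)

Here we drop the normalisation $a=0$. Let $d=1$, $F(x)=x^2$ and $G=(-3,2)$. Let $V(x)=(x^2-1)^2/4$ on $[-4,4]$, extended so that (H1) holds.

From $x_0=\delta\in(0,1)$, the solution of $\dot x=x-x^3-2(x-\bar x)$ is increasing. Indeed, $\dot x>0$ initially, and at a first zero of $\dot x$ we would have $\ddot x=2\dot{\bar x}>0$, which is impossible. The solution stays below $1$, since otherwise $\dot x<0$. So it converges to $1$. By symmetry, the solution from $-\delta$ decreases to $-1$.

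Both effective potentials $V+(x\mp1)^2$ are uniformly convex near $\overline G$, and $A=B=2$ at both points. Thus (S1) and (S2) hold for both starting points. The barriers are $H=13/4$ for $x_0=\delta$ and $H=45/4$ for $x_0=-\delta$.

Let $X^-$ solve (1) from $-\delta$. Let $g$ be smooth on $[0,\infty)$, with $g(0)=2$, $\int_0^1g=0$, and $g=0$ on $[1,\infty)$. Since $F$ is quadratic, the drift depends on the past only through its average. So $X^-+\delta g$ solves (1) from $\delta$, with an additional adapted drift that is bounded by $C\delta$ and vanishes after time $1$. The entropy cost is at most $C\delta^2/\varepsilon$.

Fix a small $\delta$. By Theorem 1, $X^-+\delta g$ stays in $G$ up to time $e^{11/\varepsilon}$ with probability tending to $1$. By (23), the solution of (1) from $\delta$ satisfies $\mathbb P(\tau>e^{11/\varepsilon})\ge e^{-1/\varepsilon}$. Hence $\mathbb E\tau\ge e^{10/\varepsilon}$, although $H=13/4$. ∎
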